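# Uniqueness for a free boundary Monge–Ampère equation and for homogeneous optimal transport onto a half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collins–Tong–Yau and Collins–Firester constructed, by a min-max argument, solutions of a free boundary Monge–Ampère equation that describes homogeneous optimal transport from a convex cone to a weighted half-space. We prove that the solution is unique and nondegenerate when the density is the natural power of a concave function. This holds in every dimension, on every bounded convex domain, and in the whole range of exponents for which a solution exists. Without concavity, uniqueness can fail.

## 1. Introduction

Let $P\subset\mathbb R^n$ be a bounded open convex set containing $0$, and let $\alpha,\beta\ge0$. For a function $v$ put $s=s_v=v-y\cdot Dv$; this is $-v^\star$ in [CF]. We study

$$\det D^2v=\frac{h(y)}{v^{\,n+2+\alpha}\,s^{\beta}}\quad\text{in }P,\qquad s=0\quad\text{on }\partial P. \tag{1.1}$$

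A *solution* is a convex $v\in C^1(\overline P)$, with $v>0$ on $\overline P$ and $s>0$ in $P$, that satisfies (1.1) in the Alexandrov sense. Its Legendre transform solves the free boundary problem of [CF] with $f(t)=t^\beta$ and $g(t)=t^{-(n+2+\alpha)}$. A constant factor in (1.1) can be scaled away.

**Previous results.** For $h=1$ and $\alpha=0$, the equation arises in the construction of complete Calabi–Yau metrics. Existence in that case is due to Collins–Li [CL] for $n=1$ and to Collins–Tong–Yau [CTY] for all $n$. Collins–Firester [CF, Theorems 1.1 and 1.5] proved existence when $\beta>\alpha$ and $h\asymp\operatorname{dist}(\cdot,\partial P)^\alpha$.

The uniqueness results of [CF] require $g$ to be constant, so that the energy is convex. For decreasing $g$ the question is left open [CF, §5.1], and I know of no uniqueness theorem for (1.1) with $n\ge2$. Collins–Firester–Tong [CFT1, CFT2] have since proved existence theorems and obstructions for other pairs of cones. They also found pairs of cones with two distinct isolated homogeneous transport maps [CFT2], so uniqueness is not a general feature of such problems.

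**Results.** Throughout,

$$A=n+\alpha,\quad B=n+\beta,\quad M=A+1,\quad N=B+1,\quad m=A+2,\quad \epsilon=\beta-\alpha .$$

For $\epsilon>0$, let $\kappa_*$ be the positive root of

$$\kappa\big[(A-1)\kappa+m\epsilon-\epsilon^2/B\big]=(B-1)m^2. \tag{1.2}$$

The left side increases for $\kappa>0$ and equals $(B-1)m^2-m\epsilon^2/B$ at $\kappa=m$. Hence $\kappa_*>m$.

**Theorem A.** *Let $h=\rho^\alpha$, where $\rho:P\to(0,\infty)$ is concave. Then (1.1) has a solution if and only if $\beta>\alpha$. In that case:*

1. *The solution $v$ is unique.*
2. *Let $d\sigma=v^{-M}h\,dy$. Every Lipschitz function $z$ orthogonal in $L^2(\sigma)$ to $1,y_1/v,\dots,y_n/v$ satisfies*
$$\int_P v\,(D^2v)^{-1}(Dz,Dz)\,d\sigma\ \ge\ (B+\kappa_*)\int_Pz^2\,d\sigma. \tag{1.3}$$
3. *Up to positive multiples and addition of linear functions, $v$ is the only maximizer on $\mathcal C$ of the Santaló-type product $I(w)^{1/N}\min_xJ(w-x\cdot y)^{1/M}$. Here $\mathcal C,I,J$ are defined in §2.*

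The linearization of (1.1) corresponds to the eigenvalue $B+m$, so (1.3) is a quantitative form of nondegeneracy. No regularity of $\partial P$ or $\rho$ is assumed. The theorem covers $h=\operatorname{dist}(\cdot,\partial P)^\alpha$, and also $h=1$ with any $\alpha\ge0$. In particular, the Collins–Tong–Yau solution is unique and inherits every linear symmetry of $P$.

**Corollary B.** *Let $h$ be as in Theorem A and $\beta>\alpha$. Give the cone $\mathtt C=\{(ty,t):y\in P,\ t>0\}$ the density $t^\alpha h(y)$. There is exactly one convex $\varphi\in C(\overline{\mathtt C})$, positive off the vertex and homogeneous of degree $1+M/N$, whose gradient pushes this measure to $x_{n+1}^\beta dx$ on $\{x_{n+1}>0\}$.*

**Theorem C.** *For every $P$, every positive concave $\rho$ and all $\beta>\alpha$, there is $0\le\chi\in C_c^\infty(P)$ such that (1.1) with $h=(1+\chi)\rho^\alpha$ has at least two solutions.*

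Thus the hypothesis $h\asymp\operatorname{dist}^\alpha$ of [CF] does not suffice for uniqueness.

The new results are parts 1–3 of Theorem A, the uniqueness in Corollary B, and Theorem C. Existence is essentially that of [CTY, CF], and is reproved because we need the compactness behind it. Necessity of $\beta>\alpha$ is a short Pohozaev argument; compare [CT, Theorem 6.5] and the obstructions in [CFT2].

**Method.** The core is a third-order Bochner identity for the centro-affine connection (§4), in the framework of E. Milman [Mi]. The device of combining two differentiated identities so that the third-order terms become squares comes from the moment-coordinate tensor argument in the proof of the logarithmic Brunn–Minkowski inequality [OAI, §6]; see also [LSX]. We need a curved version with two weights and sharp dimensional constants, and derive it in full. Sections 3, 5 and 6 transfer the resulting gap to every solution on an arbitrary convex domain. A mountain pass argument in the spirit of [PS] then gives uniqueness.

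The letters $c,C$ denote positive constants, and $\gamma\in(0,1)$ denotes a Hölder exponent. All may change from line to line.

## 2. The variational framework

In this section we assume only $h\asymp\rho^\alpha$. A positive concave $\rho$ is bounded and satisfies $\rho\ge c\operatorname{dist}(\cdot,\partial P)$. From now on $\beta>\alpha$, except in Lemma 2.2 and Proposition 2.5, which allow any $\beta\ge0$.

For $v\in C(\overline P)$ define

$$u(x)=\max_{y\in\overline P}(x\cdot y-v(y)),\qquad \Omega=\{u<0\},\qquad K_v=\{(x,t):0\le t\le-u(x)\},$$

$$I(v)=\int_{K_v}t^\beta dx\,dt=\frac1{1+\beta}\int_\Omega(-u)^{1+\beta}dx,\qquad \mu_v=(Du)_\#\big((-u)^\beta1_\Omega\,dx\big).$$

The functional $I$ is continuous, $N$-homogeneous, and invariant under adding linear functions. Where $u$ is differentiable, the maximum defining it is attained only at $Du(x)$. Dominated convergence therefore gives

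$$\tfrac{d}{dt}\big|_{t=0}I(v+t\phi)=\int\phi\,d\mu_v,\qquad\text{so}\qquad\int y\,d\mu_v=0,\quad\int v\,d\mu_v=NI(v). \tag{2.1}$$

The last two identities also follow by integration by parts in $\Omega$, including when $\beta=0$.

If $I(v)>0$, put $\hat v(y)=\max_{(x,t)\in K_v}(x\cdot y+t)$. Then $\hat v\le v$ and $K_{\hat v}=K_v$. Let

$$\mathcal C=\{v\in C(\overline P):I(v)>0,\ v=\hat v\},$$

with the uniform topology. Equivalently, $v\in\mathcal C$ if $v(0)>0$ and $v$ is a supremum of affine functions that are nonnegative at $0$. The set $\mathcal C$ is convex, and its bounded subsets are uniformly Lipschitz.

The Borell–Brascamp–Lieb inequality says that $K\mapsto(\int_Kt^\beta)^{1/N}$ is concave under Minkowski addition of convex bodies in $\{t\ge0\}$. Equality forces the bodies to be homothetic [Du]. Since $K_{v+w}\supset K_v+K_w$, (2.1) gives

$$\int w\,d\mu_v\ge N\,I(w)^{1/N}I(v)^{1-1/N}\qquad(v,w\in\mathcal C), \tag{2.2}$$

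with equality only if $w$ is a positive multiple of $v$ plus a linear function.

**Lemma 2.1.** *Let $\mu$ be a finite measure on $\overline P$ with barycenter $0$, not supported in a hyperplane. Then $\int w\,d\mu$ has a minimizer on $\{w\in\mathcal C:I(w)=1\}$, characterized by $\mu_w$ being proportional to $\mu$. Modulo linear functions, it is unique and depends continuously on $\mu$.*

*Proof.* After subtracting a linear function, $w\ge w(0)>0$. Also $w\ge(x\cdot y)_+$ for every $x\in\Omega$. Hence $\int w\,d\mu\ge c\,(w(0)+\sup_\Omega|x|)$, locally uniformly in $\mu$. This gives compactness and a minimizer.

Since $\hat w\le w$, the minimizer also minimizes $I(w)^{-1/N}\int w\,d\mu$ among all continuous $w$ with $I(w)>0$. By (2.1), $\mu_w$ is proportional to $\mu$. The converse and uniqueness follow from (2.2). Continuity follows from compactness and uniqueness. ∎

**Lemma 2.2.**

*(a) Let $v\in C^1(\overline P)$ be convex, with $s>0$ in $P$ and $s=0$ on $\partial P$. Then $v\in\mathcal C$, $\Omega=Dv(P)$ and $\mu_v=s^\beta\det D^2v$.*

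*(b) Let $v\in\mathcal C$ and $\mu_v=f\,dy$, with $f$ comparable to a nonnegative power of a positive concave function. Then $v$ is strictly convex and satisfies the hypotheses of (a).*

*(c) Let $v$ be as in (b), and let convex functions $v_j$ converge locally uniformly to $v$. Suppose that on each compact subset, for large $j$, $v_j$ is $C^1$ and solves $s_{v_j}^\beta\det D^2v_j=f_j$, with $\log f_j$ bounded in Lipschitz norm. Then $v_j\to v$ in $C^2_{\rm loc}(P)$ and $D^2v>0$.*

*Proof.* (a) The tangent planes of $v$ show that $v\in\mathcal C$, and $u(Dv)=-s$. If the maximum defining $u(x)$ is attained at $y\in\partial P$, then $(x-Dv(y))\cdot y\ge0$, so $u(x)\ge-s(y)=0$. Thus $\Omega=Dv(P)$, and the formula follows.

(b) A nonnegative power of a positive concave function is doubling on ellipsoids centered in the closure of its domain: contract by $1/2$ toward the center. By [JS, Theorem 1.1], optimal maps between doubling densities on bounded convex domains are Hölder continuous up to the boundary. Apply this to $Du$ and $Dv$. They are inverse homeomorphisms between $\overline\Omega$ and $\overline P$, and $s=-u(Dv)$.

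(c) We have $Dv_j\to Dv$ locally uniformly, and small sections of $v_j$ are compactly contained in $P$, uniformly in $j$. Apply Caffarelli's interior $C^{1,\gamma}$ estimate and then his $C^{2,\gamma}$ estimate [Fi, Chapter 4]. ∎

For $v\ge0$ put $J(v)=\int_Pv^{-M}h\,dy$. If a Lipschitz $v\ge0$ vanishes at some $y_0\in\overline P$, then $J(v)=\infty$, because $h\ge c|y-y_0|^\alpha$ on a truncated cone with vertex $y_0$.

For $v\in\mathcal C$, the strictly convex function $x\mapsto J(v-x\cdot y)$ on $\Omega$ therefore tends to infinity at $\partial\Omega$. Its unique minimum point depends continuously on $v$. Subtracting the corresponding linear function and rescaling gives a continuous retraction of $\mathcal C$ onto

$$\mathcal N=\Big\{v\in\mathcal C:\ v>0,\ I(v)=1,\ \int_P y\,v^{-m}h\,dy=0\Big\}.$$

In particular, $\mathcal N$ is path connected.

**Lemma 2.3.** *$J$ is bounded on $\mathcal N$, and $\{v\in\mathcal N:J(v)\ge c\}$ is compact for every $c>0$.*

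*Proof.* Let $L=v(0)=\max(-u)$. By concavity, $L^{1+\beta}|\Omega|\asymp I(v)=1$. Since $Du\in\overline P$, the set $\Omega$ contains a ball of radius $cL$. Hence $L\le C$.

By John's lemma there are $x_0$ and a centered ellipsoid $E$ with $x_0+E\subset\Omega\subset x_0+nE$. Concavity gives $-u(x_0)\ge L/(n+1)$, so

$$v(y)-x_0\cdot y\ge\max\Big\{\frac L{n+1},\ \sup_{x\in E}x\cdot y\Big\}. \tag{2.3}$$

Integrating the $(-M)$-th power of the right side over $\mathbb R^n$ gives

$$J(v)\le J(v-x_0\cdot y)\le CL^{n-M}|\Omega|^{-1}\le CL^{\epsilon}. \tag{2.4}$$

If $J(v)\ge c$, then $L$ is bounded below. So $\Omega$ has bounded volume and contains a ball of fixed radius, and hence has bounded diameter. Since $0\in\Omega$, these $v$ are uniformly bounded and uniformly Lipschitz. A uniform limit has finite $J$ by Fatou's lemma, so it is positive and belongs to $\mathcal N$. ∎

For $v\in\mathcal N$, let $Tv\in\mathcal N$ be the minimizer in Lemma 2.1 for $\mu=v^{-m}h\,dy$. This is an analogue of the curvature image operator of convex geometry; see [Iv].

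**Lemma 2.4.** *The map $T$ is continuous, and $J(Tv)>J(v)$ unless $Tv=v$. Its fixed points correspond bijectively, by scaling, to solutions of (1.1).*

*Proof.* Continuity follows from Lemma 2.1. By convexity of $t^{-M}$ and minimality,

$$J(Tv)-J(v)\ge-M\int(Tv-v)v^{-m}h\ge0,$$

and the first inequality is strict unless $Tv=v$. The last assertion follows from Lemmas 2.1 and 2.2, (2.1), and $\mu_{tv}=t^B\mu_v$. ∎

By Lemma 2.3, $J$ has a maximizer on $\mathcal N$. Every maximizer is a fixed point of $T$, so a solution exists.

**Proposition 2.5.** *If $h=\rho^\alpha$ and (1.1) has a solution, then $\beta>\alpha$.*

*Proof.* If $\alpha=0$, take $\rho=1$. Choose $\ell=1+\zeta\cdot y$ with $\rho\le\rho(0)\ell$. Concavity gives $y\cdot D\rho\le\rho-\rho(0)$. Hence

$$\Gamma:=\zeta\cdot y-\ell\,\frac{y\cdot D\rho}{\rho}\ \ge\ \frac{\rho(0)\ell}{\rho}-1\ \ge\ 0.$$

Direct computation gives

$$\operatorname{div}(hv^{-M}\ell\,y)+\alpha\Gamma hv^{-M}=\big(M\ell s-(1+\alpha)v\big)hv^{-m}.$$

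We have $\int\ell s\,d\mu_v=\int_\Omega(1+\zeta\cdot Du)(-u)^{1+\beta}=(1+\beta)I(v)$. So the right side has integral $[M(1+\beta)-N(1+\alpha)]I(v)=n(\beta-\alpha)I(v)$.

Integrate over $tP$ and let $t\uparrow1$. Both terms on the left contribute nonnegatively. If the second contributes zero, then $h=\rho(0)^\alpha\ell^\alpha$, and the boundary flux has a strictly positive limit. In either case $\beta>\alpha$. ∎

## 3. Second-order expansion at a solution

Until §8 we assume $h=\rho^\alpha$. By Lemma 2.2(c), applied to a constant sequence, solutions are $C^2$ in $P$ with $D^2v>0$.

For any positive $v\in C^2(P)\cap C^1(\overline P)$ with $D^2v>0$ and $s>0$ in $P$, define

$$g=\frac{D^2v}{v},\qquad d\sigma=v\,s^\beta\det D^2v\,dy,\qquad\mathcal D(z)=\int|dz|_g^2\,d\sigma .$$

For a solution, $\sigma$ is the measure in Theorem A. We write $\|\cdot\|$ for the $L^2(\sigma)$ norm.

**Lemma 3.1.** *Suppose the density of $\sigma$ satisfies $\sigma(y)\le C_0\sigma(ty)$ for $t\in[\frac12,1]$. Then, for $0<\delta<\frac14$ and $z\in H^1_{\rm loc}$,*

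$$\int_{P\setminus(1-\delta)P}z^2d\sigma\le C\delta\,\big(\mathcal D(z)+\|z\|^2\big).$$

*The constant depends only on $n$, $C_0$ and upper bounds for $\operatorname{diam}P$, $|Dv|$ and $1/v$.*

*Proof.* On a ray $y=ry_0$ with $y_0\in\partial P$, we have $z_r^2\le|dz|_g^2\,v_{rr}/v$ and $\int_{1/2}^1v_{rr}/v\,dr\le C$. By Cauchy–Schwarz, for $r\ge\frac34$,

$$z(ry_0)^2\le C\int_{1/2}^r(z^2+|dz|_g^2)(r'y_0)\,dr'.$$

Multiply by $\sigma(ry_0)\le C_0\sigma(r'y_0)$ and integrate in polar coordinates. ∎

Let $v$ be a solution. Concavity of $\rho$ gives the hypothesis of Lemma 3.1. Lipschitz functions have finite energy, because $\int\operatorname{tr}(D^2v)^{-1}d\mu_v=\int_\Omega(-u)^\beta\operatorname{tr}D^2u<\infty$. Let $\mathcal H$ be their closure in the norm $(\mathcal D+\|\cdot\|^2)^{1/2}$. By Lemma 3.1 and Rellich's theorem, $\mathcal H$ embeds compactly in $L^2(\sigma)$.

Put $\mathcal F=I+J/M$.

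**Lemma 3.2.** *Let $v$ be a solution. Suppose $v_j=v(1+z_j)\in\mathcal C\setminus\{v\}$, with $z_j\to0$ uniformly and $\mathcal F(v_j)\ge\mathcal F(v)$. Put $e_j=\|z_j\|$. Along a subsequence, $z_j/e_j$ converges in $L^2(\sigma)$ to some $z\in\mathcal H$, and*

$$\limsup\frac{\mathcal F(v_j)-\mathcal F(v)}{e_j^2}\le\frac{B+m-\mathcal D(z)}2 .$$

*Proof. Step 1: polar coordinates.* Let $\Xi=(Dv,s)$, and let $\ell_y(y')=Dv(y)\cdot y'+s(y)$ be the tangent plane of $v$ at $y$. The map $(R,y)\mapsto R\,\Xi(y)$ is a diffeomorphism of $(0,\infty)\times P$ onto the upper half-space. Its Jacobian is $R^nv\det D^2v$, so it pulls $t^\beta dx\,dt$ back to $R^{N-1}dR\,d\sigma$.

For $w=v(1+\phi)\in\mathcal C$ with $|\phi|\le\frac12$, it follows that

$$I(w)=\frac1N\int R_w^N\,d\sigma,\qquad R_w(y)=\min_{y'\in\overline P,\ \ell_y(y')>0}\frac{w(y')}{\ell_y(y')}. \tag{3.1}$$

Here $1-\sup|\phi|\le R_w\le1+\phi$. Put $\mathfrak d_w=1+\phi-R_w\ge0$. Taylor expansion of $R^N/N+(1+z_j)^{-M}/M$ gives

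$$\mathcal F(v_j)-\mathcal F(v)\le\Big(\frac{B+m}2+o(1)\Big)e_j^2-(1-o(1))\int\mathfrak d_{v_j}\,d\sigma. \tag{3.2}$$

*Step 2: $\int\mathfrak d_w\,d\sigma\ge c\,\mathcal D(\phi)$.* Extend $w=\hat w$ to $\mathbb R^n$, mollify it and add a small constant. By Fatou's lemma, we may thus assume that $w$ is smooth and convex with $s_w\ge0$.

Put $w_t=v(1+t\phi)$ and $R_t=R_{w_t}$. For fixed $y$, $R_t(y)$ is concave in $t$, with $R_0=1$ and $R_t\le1+t\phi$. Hence $\mathfrak d_w\ge\frac12\int_0^{1/2}(-\ddot R_t)\,dt$, where the second derivative is taken almost everywhere.

For $0<t<\frac12$, each $y'\in P$ determines a unique $y\in P$ with

$$(Dw_t,s_{w_t})(y')=R_t(y)\,\Xi(y).$$

By the Jacobian formula for $v$ and for $w_t$, the map $y'\mapsto y$ is a $C^1$ diffeomorphism onto an open subset of $P$, and

$$R_t^N\,d\sigma(y)=w_t\,s_{w_t}^\beta\det D^2w_t\,dy'.$$

Put $\zeta=\phi/(1+t\phi)$. Differentiate $R_t\ell_y(y')=w_t(y')$ and $R_tDv(y)=Dw_t(y')$ in $t$, with $y$ fixed. This gives

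$$\dot R_t=R_t\zeta(y'),\qquad \dot y'=-w_t(D^2w_t)^{-1}D\zeta,\qquad-\ddot R_t=R_t\,w_t\,(D^2w_t)^{-1}(D\zeta,D\zeta).$$

Therefore

$$\int\mathfrak d_w\,d\sigma\ge c\int_0^{1/2}\!\!\int_Pw_t^2\,s_{w_t}^\beta\operatorname{cof}(D^2w_t)(D\zeta,D\zeta)\,dy'dt .$$

Now $s_{w_t}\ge s/2$, $D^2w_t\ge D^2v/2$ and $D\zeta=D\phi/(1+t\phi)^2$. The cofactor map is monotone on positive matrices, so the claim follows.

*Step 3: the limit.* By (3.2) and Step 2, $z_j/e_j$ is bounded in $\mathcal H$. A subsequence converges to some $z$, weakly in $\mathcal H$ and strongly in $L^2$.

For $X\in C_c^\infty(P;\mathbb R^n)$, test (3.1) with $y'=y-e_jX(y)$:

$$\mathfrak d_{v_j}(y)\ge z_j(y)-z_j(y-e_jX)-\tfrac12e_j^2\,g(X,X)-o(e_j^2).$$

Weak convergence in $H^1_{\rm loc}$ gives

$$\liminf e_j^{-2}\int\mathfrak d_{v_j}d\sigma\ge\int\big(dz(X)-\tfrac12g(X,X)\big)d\sigma .$$

The supremum of the right side over $X$ is $\frac12\mathcal D(z)$. Insert this in (3.2). ∎

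## 4. The spectral gap in the smooth case

Let $Q\ni0$ be a bounded, smooth, uniformly convex domain. Call $v$ *regular* on $Q$ if $v\in C^\infty(\overline Q)$, $D^2v>0$ on $\overline Q$, and $s=0$ on $\partial Q$. Since $Ds=-D^2v\,y$, the function $s$ is then a smooth defining function of $Q$.

We use two linear estimates. Let $\varrho$ be a smooth defining function of $Q$, let $a>0$, and let $\mathbf A$ be symmetric and uniformly elliptic. Consider energy solutions, with the natural boundary condition, of

$$\operatorname{div}(\varrho^a\mathbf A\,Dz)=\varrho^af+\operatorname{div}(\varrho^a\mathbf F).$$

* **(L1)** If $f$ and $\mathbf F$ are bounded, $z$ satisfies local Hölder estimates up to the boundary. Eigenfunctions are bounded. This is De Giorgi–Moser theory, which needs only volume doubling and the Poincaré inequality [SC]. Both hold because, after flattening, the weight is comparable to $y_n^a$, which is doubling and log-concave on half-balls.
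* **(L2)** [TTV, Theorem 1.1] Suppose $\mathbf A,\mathbf F\in C^{k,\gamma}$ and $f\in C^{k-1,\gamma}$, with $f$ bounded if $k=0$. Then $z\in C^{k+1,\gamma}$ up to the boundary, and $\mathbf A\,Dz-\mathbf F$ is tangent to $\partial Q$. (For $n=1$, add a dummy variable.)

In this section $v$ is positive and regular, and all integrals are taken against $\sigma$.

### 4.1 Geometry

Define the torsion-free connection

$$\nabla_XY=D_XY-(X\log v)Y-(Y\log v)X.$$

The volume form $v^{-n-1}dy$ is parallel, and

$$\nabla^2z+zg=D^2(vz)/v. \tag{4.1}$$

Thus $\nabla$ is the centro-affine connection of the hypersurface $(y,1)/v$. The Gauss and Codazzi equations say that its curvature is $R(X,Y)Z=g(Y,Z)X-g(X,Z)Y$ and that $C_{ijk}=-\nabla_kg_{ij}$ is totally symmetric.

We raise indices and take inner products with $g$. Since $\nabla g\ne0$, the position of indices under a derivative matters. After differentiating, we evaluate in a $g$-orthonormal frame.

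Write $d\sigma=\omega\,v^{-n-1}dy$ and set

$$\psi=d\log\omega,\qquad\mathcal R=-\nabla\psi,\qquad\xi=d\log s .$$

We have $\omega=s^\beta v^{2n+2}\det g$, $\operatorname{grad}_gs=-vy$ and $\nabla_X(vy)=sX$. Hence

$$C_{iik}=\beta\xi_k-\psi_k,\qquad\nabla_k\xi^i=-\delta_k^i-\xi_k\xi^i. \tag{4.2}$$

The $\sigma$-divergence of a vector field $X$ is $(\nabla_j+\psi_j)X^j$. If $X$ is smooth on $\overline Q$, this divergence is integrable with integral zero, because the density of $\sigma$ is $s^\beta$ times a smooth positive function and $\beta>0$. Every integration by parts below is of this kind.

The curvature formula gives, for a vector field $X$ and a symmetric tensor $E^{ij}$,

$$\nabla_k(\nabla_j+\psi_j)X^j=(\nabla_j+\psi_j)\nabla_kX^j-(n-1)X_k-\mathcal R_{kj}X^j, \tag{4.3}$$

$$\nabla_k(\nabla_j+\psi_j)E^{ij}=(\nabla_j+\psi_j)\nabla_kE^{ij}+(\operatorname{tr}E)\delta^i_k-nE^i_k-\mathcal R_{kj}E^{ij}. \tag{4.4}$$

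Let $\Delta z=(\nabla_j+\psi_j)z^j$ be the operator associated with $\mathcal D$. Its spectrum is discrete by Lemma 3.1. By (L1) and (L2), its eigenfunctions are smooth on $\overline Q$ and satisfy $y\cdot Dz=0$ on $\partial Q$.

### 4.2 Three identities

Let $z$ be smooth on $\overline Q$ with $y\cdot Dz=0$ on $\partial Q$. Define

$$b=z+\xi\cdot dz=\frac{s_{vz}}{s},\qquad H=\nabla^2z+(z-b)g,\qquad t=\operatorname{tr}H,\qquad p=db .$$

All of these are smooth on $\overline Q$. By (4.2),

$$p=H\xi,\qquad F:=\Delta z+Bz=t+Bb. \tag{4.5}$$

The curvature formula shows that $\nabla(\nabla^2z+zg)$ is totally symmetric. Hence so is $\nabla_kH_{ij}+p_kg_{ij}$.

Put $S_{ijk}=C_{ijl}H_{lk}$, and let $Z$ be $S$ minus its total symmetrization. Then

$$\nabla_jH^k_i=U_{ijk}+Z_{jki}-p_j\delta_{ik}, \tag{4.6}$$

where $U$ is totally symmetric, $Z_{ijk}=Z_{jik}$, and $Z_{ijk}+Z_{jki}+Z_{kij}=0$.

Put $\nu_k=U_{iik}$ and $\theta_k=-Z_{kii}$, so that $Z_{iik}=2\theta_k$. Put $Y_i=(\nabla_k+\psi_k)H^k_i$. Taking traces in (4.6) gives

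$$dF=\nu-\theta+\beta p,\qquad Y+p=\nu+2\theta+H\psi. \tag{4.7}$$

By (4.2), $S_{ijj}=S_{jji}-3\theta_i=(\beta p-H\psi-3\theta)_i$. Therefore

$$(\nabla_j+\psi_j)H^{ij}=Y_i+S_{ijj}=(dF-p)_i. \tag{4.8}$$

Now suppose $-\Delta z=\Lambda z$ with $\Lambda>0$ and $\|z\|=1$. Put $\kappa=\Lambda-B$, so $F=-\kappa z$. Let $G^i_k=\nabla_kz^i$. This tensor is symmetric, because $G_{ik}=\nabla_k\nabla_iz+C_{ikl}z_l$.

**Lemma 4.1.** *We have*

$$\int\big(B|H|^2-t^2\big)=(B-1)\Lambda\kappa, \tag{4.9}$$

$$\int\big(|G|^2+\mathcal R(dz,dz)\big)=\Lambda^2-(n-1)\Lambda, \tag{4.10}$$

$$\int dF\cdot(Y+p)=\int\Big(|U|^2+\tfrac14|Z|^2+\tfrac{3\beta}2|p|^2+p\cdot H\psi+\tfrac12\langle\mathcal R,H^2\rangle+\tfrac{B+n}2|H|^2-t^2\Big). \tag{4.11}$$

*Proof.* Pairing (4.8) with $dz$ gives

$$\Lambda\int(F-b)z=-\int\big(|H|^2+(b-z)t\big).$$

Substituting $b=-(\kappa z+t)/B$ gives (4.9). For (4.10), apply (4.3) to $X=\operatorname{grad}z$, contract with $X$ and integrate.

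For (4.11), apply (4.4) to $H^{ij}$ and contract with $H^k_i$. Then apply it to $g^{ij}$, whose divergence is $\beta\xi^i$, and contract with $(H^2)^k_i$. Integration gives

$$\int(dF-p)\cdot Y=\int\big(\nabla_kH^{ij}\,\nabla_jH^k_i+n|H|^2-t^2+\langle\mathcal R,H^2\rangle\big), \tag{4.12}$$

$$\beta\int\big(|H|^2+|p|^2\big)=\int\big(C_{ijk}\nabla_j(H^2)^k_i+\langle\mathcal R,H^2\rangle\big). \tag{4.13}$$

In each case the term containing $\mathcal R$ is integrable, because all other terms in the pointwise identity are.

Write $W_{jki}$ for the right side of (4.6). Then

$$\nabla_kH^{ij}=W_{kji}+S_{kij},\qquad C_{ijk}\nabla_j(H^2)^k_i=W_{jki}(S_{jki}+S_{ijk}).$$

The cyclic identity gives $S_{kij}-\frac12(S_{jki}+S_{ijk})=\frac32Z_{kij}$ and $Z_{jki}Z_{kij}=-\frac12|Z|^2$. Since $Z$ is orthogonal to totally symmetric tensors,

$$W_{jki}W_{kji}=|U|^2+|Z|^2-2p\cdot(\nu-\theta)+|p|^2,\qquad W_{jki}Z_{kij}=-\tfrac12|Z|^2-2p\cdot\theta .$$

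Thus

$$\nabla_kH^{ij}\nabla_jH^k_i-\tfrac12C_{ijk}\nabla_j(H^2)^k_i=|U|^2+\tfrac14|Z|^2-p\cdot(2\nu+\theta)+|p|^2.$$

On the other hand, (4.7) gives

$$(dF-p)\cdot Y=dF\cdot(Y+p)-p\cdot\big(2\nu+\theta+(\beta-1)p+H\psi\big).$$

Subtracting half of (4.13) from (4.12) now gives (4.11). ∎

Since $t^2\le n|H|^2$, (4.9) implies

$$\beta\|H\|^2\le(B-1)\Lambda\kappa. \tag{4.14}$$

So $\kappa\ge0$. If $\kappa=0$, then $H=0$, and $b=0$ by (4.5), so $vz$ is linear. Conversely, $F=0$ whenever $vz$ is linear. Thus **the only eigenvalues of $-\Delta$ in $[0,B]$ are $0$ and $B$, with eigenspaces $\mathbb R$ and $\operatorname{span}\{y_i/v\}$.**

### 4.3 The gap

For a solution of (1.1), $\omega=(\rho/v)^\alpha$. By (4.1), concavity of $\rho$ formally gives $\mathcal R\ge\alpha(g+\eta\otimes\eta)$, where $\eta=d\log(\rho/v)$. We need an approximate form of this condition.

**Proposition 4.2.** *Suppose there are a measurable function $\bar\alpha:Q\to[\alpha,\beta]$, a measurable one-form $\eta$, and $\delta\in[0,1]$ such that*

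$$\psi=\bar\alpha\eta,\qquad\mathcal R\ge\bar\alpha(g+\eta\otimes\eta)-\delta g. \tag{4.15}$$

*Let $z$ be a normalized eigenfunction with $0<\kappa\le\kappa_*$, and put $\mathcal E=\int(\bar\alpha-\alpha)(z^2+|dz|^2)$. Then $\mathcal D(|dz|)\le C$ and*

$$(B-1)m^2\le\kappa\big[(A-1)\kappa+m\epsilon-\epsilon^2/B\big]+C(\delta+\sqrt{\mathcal E}), \tag{4.16}$$

*where $C$ depends only on $n,\alpha,\beta$.*

*Proof.* Put $e=\eta\cdot dz$, so that $\Delta z=\operatorname{tr}G+\bar\alpha e$. By (4.10),

$$\int(|G|^2+\bar\alpha e^2)\le\Lambda^2-(A-1-\delta)\Lambda. \tag{4.17}$$

We have $\big|d|dz|\big|\le\frac12(|G|+|\nabla^2z|)$. So (4.5), (4.14) and (4.17) give $\mathcal D(|dz|)\le C$.

*The third-order terms.* Set

$$\lambda=\kappa/m,\qquad X=dF/m=-\lambda\,dz,\qquad q=H\eta .$$

By (4.15), $\langle\mathcal R,H^2\rangle\ge\bar\alpha|q|^2+(\bar\alpha-\delta)|H|^2$. We estimate

$$\mathcal Q=|U|^2+\tfrac14|Z|^2+\tfrac{3\beta}2|p|^2+\bar\alpha\,p\cdot q+\tfrac{\bar\alpha}2|q|^2 .$$

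Apply the trace inequality to $U_{ijk}-\delta_{ij}X_k-\delta_{jk}X_i-\delta_{ki}X_j$ and to $Z$. This gives

$$|U|^2\ge6\nu\cdot X-3(n+2)|X|^2+\tfrac1n|\nu-(n+2)X|^2,\qquad\tfrac14|Z|^2\ge\tfrac1n|\theta|^2 .$$

Next use $\bar\alpha|q+p-2X|^2\ge0$ together with

$$\tfrac{\bar\alpha}2|p-2X|^2\le\tfrac\alpha2|p-2X|^2+(\bar\alpha-\alpha)\big(|p-X|^2+|X|^2\big).$$

It follows that the last three terms of $\mathcal Q$ sum to at least

$$X\cdot\big((3\beta+\alpha)p+2H\psi\big)-\tfrac32(\alpha+\beta)|X|^2+\tfrac\beta2|p-X|^2-(\bar\alpha-\alpha)|X|^2 .$$

By (4.7), the linear terms combine as

$$6\nu+(3\beta+\alpha)p+2H\psi=4\,dF+2(Y+p)-\epsilon p .$$

By (4.7) and Cauchy–Schwarz, the remaining squares satisfy

$$\tfrac1n|\nu-(n+2)X|^2+\tfrac1n|\theta|^2+\tfrac\beta2|p-X|^2\ge\frac{|dF-(B+2)X|^2}{2B}=\frac{\epsilon^2}{2B}|X|^2 .$$

Altogether,

$$\mathcal Q\ge2X\cdot(Y+p)-\epsilon X\cdot p+\Big(m-\frac{3\epsilon}2+\frac{\epsilon^2}{2B}-(\bar\alpha-\alpha)\Big)|X|^2 .$$

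We insert this in (4.11). By (4.5), $(m-2)(Y+p)+\epsilon p-mX=AY-dt$, and integration by parts gives

$$\int X\cdot(AY-dt)=\lambda\int\big(A\langle G,H\rangle-t\Delta z\big).$$

Put $\bar A=n+\bar\alpha$. Using also (4.9) and (4.14), we obtain

$$2\lambda\int\big(A\langle G,H\rangle-t\Delta z\big)\ge(B-1)\Lambda\kappa+\int(\bar A|H|^2-t^2)-\lambda^2\Lambda\Big(3\epsilon-\frac{\epsilon^2}B\Big)-C\kappa(\delta+\mathcal E). \tag{4.18}$$

*The second-order terms.* Put $\lambda'=\lambda A/\bar A$. Cauchy–Schwarz gives

$$(\lambda'\Delta z-t)^2\le\bar A\big(|\lambda'G-H|^2+\bar\alpha\lambda'^2e^2\big).$$

Expand, and use $\lambda'^2\bar A\le\lambda^2A$ and $0\le\lambda-\lambda'\le\lambda(\bar\alpha-\alpha)$:

$$\bar A|H|^2-t^2\ge2\lambda\big(A\langle G,H\rangle-t\Delta z\big)-\lambda^2\big(A(|G|^2+\bar\alpha e^2)-(\Delta z)^2\big)-C\kappa(\bar\alpha-\alpha)(|tz|+z^2).$$

By (4.17), the bracket multiplying $\lambda^2$ has integral at most $(A-1)\Lambda(\kappa+\epsilon)+C\delta$. By (4.14), the error term has integral at most $C\kappa\sqrt{\mathcal E}$. On substitution in (4.18), the mixed terms cancel and leave

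$$(B-1)\Lambda\kappa\le\lambda^2\Lambda\Big[(A-1)(\kappa+\epsilon)+3\epsilon-\frac{\epsilon^2}B\Big]+C\kappa(\delta+\sqrt{\mathcal E}).$$

Multiplying by $m^2/(\Lambda\kappa)$ gives (4.16). ∎

## 5. Boundary regularity for matched vanishing orders

Solutions of (1.1) are not regular, because $\alpha\ne\beta$. We will approximate them by solutions whose densities vanish to order exactly $\beta$.

Let $Q$ be as in §4, with gauge $\|\cdot\|_Q$. Fix a regular $v_0$ equal to $(1+\|y\|_Q^2)/2$ near $\partial Q$, and put $s_0=s_{v_0}$. Near $\partial Q$ we have $D^2s_0=-D^2v_0$. In this section $\mathcal C$ and $\mu_v$ refer to $Q$.

**Proposition 5.1.** *Let $\Theta(y,t)$ be smooth on $\overline Q\times(0,\infty)$ and nondecreasing in $t$. If $v\in\mathcal C$ is positive and $\mu_v=s_0^\beta e^{-\Theta(y,v)}dy$, then $v$ is regular.*

*Proof.* We first treat $\Theta=\Theta(y)$. With $b=s_0/s$, the equation is

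$$\det D^2v=b^\beta e^{-\Theta},\qquad s|_{\partial Q}=0. \tag{5.1}$$

It is invariant under adding linear functions. We normalize $Dv(0)=0$, which makes $v$ positive. In Steps 1 and 2, $v$ is regular, and constants depend only on $Q$, $v_0$, $\beta$, $\|\Theta\|_{C^1}$ and a lower bound for $D^2\Theta$.

*Step 1: two-sided bounds for $D^2v$ and $b$.* On compact subsets of $Q$, such bounds follow by compactness from Lemmas 2.1 and 2.2. Put

$$\tau=(D^2v)^{-1},\qquad E=D^2v_0,\qquad V=\Theta-\beta\log s_0,\qquad\Phi=\operatorname{tr}(\tau E)+\beta b,$$

$$\mathcal L\phi=\operatorname{tr}(\tau D^2\phi)-\frac\beta s\,y\cdot D\phi=e^V\operatorname{div}(e^{-V}\tau D\phi).$$

Since $\tau Ds=-y$ and $Ds_0=-Ey$, we have $\mathcal Ls=-n+y\cdot DV$. Consequently

$$e^V\operatorname{div}(s^2e^{-V}\tau Db)=s\mathcal Ls_0-s_0\mathcal Ls=sf_0,\qquad f_0=\operatorname{tr}(\tau D^2s_0)+b(n-y\cdot D\Theta). \tag{5.2}$$

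Equivalently, $\mathcal Lb=f_0/s-2s^{-2}y^T(E-b\tau^{-1})y$.

In the coordinates $x=Dv(y)$ we have $\tau=D^2u$ and $\log\det D^2u=\beta\log(-u)+V(Du)$. Differentiating twice gives

$$\mathcal L\tau_{ij}=u^{kp}u^{lq}u_{kli}u_{pqj}+(\tau D^2V\tau)_{ij}-\beta\tau_{ij}/s-\beta y_iy_j/s^2 .$$

Near $\partial Q$,

$$D^2V=D^2\Theta+\beta E/s_0+\beta\,Ey\otimes Ey/s_0^2.$$

In $\mathcal L\Phi$, the term quadratic in $D^3u$ is at least $c|D^3u|^2/|\tau|^2$. It absorbs the cross term $2u_{ijk}\partial_kE_{ij}$ at the cost of $C|\tau|^2$. The terms with a double pole at the boundary add up to

$$\frac\beta{s^2}\,y^T\big(b^{-2}E\tau E\tau E-3E+2b\tau^{-1}\big)y=\frac{\beta}{s_0^2}\,\tilde y^T(\tilde E-b)^2(\tilde E+2b)\,\tilde y\ \ge0,$$

where $\tilde E=\tau^{1/2}E\tau^{1/2}$ and $\tilde y=\tau^{-1/2}y$. Hence, near $\partial Q$,

$$\mathcal L\Phi\ge c|\tau|^2/s_0-C\Phi^2-C\Phi b/s_0,\qquad\mathcal Ls_0\ge cb/s_0-C\Phi .$$

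Note that $\Phi\asymp|\tau|+b$. For a large controlled constant $C_1$, the function $\Psi=\log\Phi+C_1s_0$ therefore satisfies

$$\mathcal L\Psi\ge c\,\Phi/s_0-C\Phi\,(1+|D\log\Phi|^2). \tag{5.3}$$

At an interior maximum of $\Psi$ we have $D\log\Phi=-C_1Ds_0$. So (5.3) excludes such a maximum in a collar $\{0<s_0<c'\}$ of controlled width. Multiplying (5.3) by $s$ and approaching $\partial Q$ gives $-y\cdot D\Psi>0$ there, which excludes a boundary maximum.

The interior bounds now give $\Phi\le C$. Since $b^\beta\det\tau=e^\Theta$, both $\tau$ and $b$ are also bounded below.

*Step 2: a $C^{2,\gamma}(\overline Q)$ bound.* Equation (5.2) has the form

$$\operatorname{div}(s_0^{\beta+2}\mathbf A\,Db)=s_0^{\beta+1}f_1,\qquad\mathbf A=e^{-\Theta}b^{-2}\tau,\quad f_1=e^{-\Theta}f_0/b. \tag{5.4}$$

Integrate the right side in the variable $s_0$, starting from the boundary. This writes it near $\partial Q$ as $\operatorname{div}(s_0^{\beta+2}\mathbf F)$, where $\mathbf F$ is bounded and as regular as $f_1$. By (L1), $b$ is bounded in $C^\gamma(\overline Q)$.

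We next derive an equation for the boundary values, as in [MS]; this is unnecessary if $n=1$. Let $\phi$ be the one-homogeneous extension of $v|_{\partial Q}$. Since $s=0$, we have $D\phi=Dv$ on $\partial Q$, so $D^2\phi$ and $D^2v$ agree on tangent vectors. Also $b\,D^2v\,y=Ey$ on $\partial Q$. Thus $D^2v(y,y)=1/b$, and $D^2v(y,X)=0$ for tangent $X$. Hence

$$\det\big(D^2\phi|_{T\partial Q}\big)=(y\cdot\mathbf n)^2\,b^{1+\beta}e^{-\Theta}, \tag{5.5}$$

where $\mathbf n$ is the unit normal.

By homogeneity, (5.5) is a Monge–Ampère equation for $\phi$ on any affine hyperplane missing $0$. It has locally two-sided Hessian bounds and a Hölder right side. Caffarelli's interior estimate therefore bounds $v|_{\partial Q}$ in $C^{2,\gamma}$.

Now (5.1) is a concave, uniformly elliptic equation with Hölder right side and $C^{2,\gamma}$ Dirichlet data. The global Evans–Krylov–Safonov estimate (see [SS]) bounds $v$ in $C^{2,\gamma}(\overline Q)$, after decreasing $\gamma$.

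*Step 3: bootstrap.* Suppose $v\in C^{k+2,\gamma}(\overline Q)$ solves (5.1), with $k\ge0$, $D^2v>0$ on $\overline Q$, and $\Theta=\Theta(y,v)$. Then $v$ is smooth in $Q$, and $b$ and $sDb$ are bounded. So $b$ is an energy solution of (5.4), with $\mathbf A,\mathbf F\in C^{k,\gamma}$.

By (L2), $b\in C^{k+1,\gamma}(\overline Q)$. Classical Schauder theory, applied first to (5.5) and then to (5.1), gives $v\in C^{k+3,\gamma}(\overline Q)$. Hence $v$ is regular.

*Step 4: existence for smooth $\Theta(y)$.* Let $\mu=s_0^\beta e^{-\Theta}dy$ have barycenter $0$. We claim that $\mu_v=(1-t)\mu_{v_0}+t\mu$ has a regular solution for every $t\in[0,1]$. The set of such $t$ contains $0$ and is closed by Steps 1–3.

For openness, consider the map $v\mapsto(s_v/s_0)^\beta\det D^2v$, near a regular $v$, between the spaces

$$\{w\in C^{2,\gamma}(\overline Q):s_w|_{\partial Q}=0\}\quad\text{and}\quad\Big\{f\in C^\gamma(\overline Q):\int yfs_0^\beta\,dy=0\Big\}.$$

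By (4.1) and (4.5), its logarithmic derivative is $w\mapsto(\Delta+B)(w/v)$. The kernel of $\Delta+B$ is $\operatorname{span}\{y_i/v\}$, by §4.2. The Fredholm alternative, (L1) and (L2) show that the derivative is onto, so the implicit function theorem applies.

*Step 5: conclusion.* Let $v$ be as in the statement. Let $v_i$ be mollifications of its convex Lipschitz extension $\hat v$. Put $\Theta_i(y)=\Theta(y,v_i(y))+\zeta_i\cdot y$, where $\zeta_i\to0$ is chosen so that $s_0^\beta e^{-\Theta_i}dy$ has barycenter $0$.

The $\Theta_i$ are bounded in $C^1$, and $D^2\Theta_i\ge-C$ because $\partial_t\Theta\ge0$. By Steps 1, 2 and 4, the corresponding regular solutions subconverge to a uniformly convex function in $C^{2,\gamma}(\overline Q)$ with measure $\mu_v$. By Lemma 2.1, this limit equals $v$ up to a linear function. Step 3 finishes the proof. ∎

## 6. The gap at every solution

**Proposition 6.1.** *Every solution $v$ of (1.1) satisfies (1.3) for all $z\in\mathcal H$ orthogonal to $1$ and to the functions $y_i/v$.*

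Approximating the data is not enough, since a given solution might disappear under perturbation. We first stabilize it by a finite-dimensional penalty.

*Proof. Step 1: penalization.* There are $\chi_1,\dots,\chi_k\in C_c^\infty(P)$ such that

$$\mathcal D(z)+\sum_{i}\Big(\int\chi_iz\,d\sigma\Big)^2\ge(B+m+1)\|z\|^2\qquad(z\in\mathcal H). \tag{6.1}$$

To see this, take a sequence $\chi_i$ dense in $L^2(\sigma)$. If (6.1) failed for every $k$, compactness would give a unit vector whose inner products with all the $\chi_i$ are bounded, which is impossible.

Put

$$\lambda_i(w)=\frac1M\int\chi_i\,(v^{-M}-w^{-M})\,h\,dy,\qquad\mathcal G(w)=\mathcal F(w)-\frac12\sum_i\lambda_i(w)^2 .$$

We have $\lambda_i(v(1+z))=\int\chi_iz\,d\sigma+O(\|z\|^2)$. By Lemma 3.2 and (6.1), $v$ is a strict local maximum of $\mathcal G$ on $\mathcal C$. Fix $r_0<\min v$ so small that $v$ is the only maximizer on the compact set

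$$\mathcal B=\{w\in\mathcal C:\sup|w-v|\le r_0\}.$$

*Step 2: regular approximations.* Choose smooth concave functions $\tilde\rho_j$, uniformly bounded on $P$ and converging locally uniformly to $\rho$. Mollified minima of finitely many supporting affine functions will do. Let $\phi\ge0$ be a smooth exhaustion function of $P$ with $D^2\phi>0$, and set

$$\rho_j=\tilde\rho_j-\phi/j,\qquad P_j=\{y\in P:\rho_j>0\}.$$

For large $j$, the domain $P_j\Subset P$ is smooth and uniformly convex, with concave defining function $\rho_j$. Every compact subset of $P$ is eventually contained in $P_j$.

Fix a smooth nonincreasing $\vartheta:[0,\infty)\to[\alpha,\beta]$, equal to $\beta$ near $0$ and to $\alpha$ on $[1,\infty)$. Define $\omega_j$ by

$$r\omega_j'(r)/\omega_j(r)=\vartheta(jr),\qquad\omega_j(r)=r^\alpha\quad\text{for }r\ge1/j .$$

Then $\omega_j(r)\le r^\alpha$, and $\omega_j(r)/r^\beta$ is smooth and positive on $[0,\infty)$.

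Define $\lambda_{ij}$ as $\lambda_i$, with $\rho_j^\alpha$ in place of $h$, and put

$$\mathcal G_j(w)=I(w)+\int_{P_j}\int_{w(y)}^\infty t^{-n-2}\,\omega_j(\rho_j(y)/t)\,dt\,dy-\frac12\sum_i\lambda_{ij}(w)^2 .$$

By dominated convergence, $\mathcal G_j\to\mathcal G$ uniformly on $\mathcal B$. Hence maximizers $v_j\in\mathcal B$ of $\mathcal G_j$ converge uniformly to $v$.

For large $j$ and $w$ near $v$, the first variation of $\mathcal G_j-I$ has density

$$-w^{-n-2}\,\omega_j(\rho_j/w)\Big(1+\sum_i\lambda_{ij}(w)\chi_i\Big)1_{P_j}\le0 .$$

If a continuous $w$ is close to $v_j$, then so is $\hat w$, since $(1-\delta)v_j\le w$ implies $(1-\delta)v_j\le\hat w\le w$. Thus $\mathcal G_j(w)\le\mathcal G_j(\hat w)\le\mathcal G_j(v_j)$. So $v_j$ is a local maximum in all of $C(\overline P)$, and (2.1) gives

$$\mu_{v_j}=v_j^{-n-2}\,\omega_j(\rho_j/v_j)\,(1+\chi^{(j)})\,1_{P_j}\,dy,\qquad\chi^{(j)}=\sum_i\lambda_{ij}(v_j)\chi_i. \tag{6.2}$$

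The functions $\chi^{(j)}$ tend to zero smoothly and are supported in a fixed compact set $P_*\subset P$.

Since $\mu_{v_j}$ is carried by $P_j$, the Legendre transforms of $v_j$ over $\overline P$ and over $\overline P_j$ agree on $\overline\Omega_j$. By convexity they have the same negative set. So restricting $v_j$ to $\overline P_j$ changes neither $K_{v_j}$ nor $\mu_{v_j}$. By Proposition 5.1, $v_j$ is regular on $P_j$. By Lemma 2.2(c), $v_j\to v$ in $C^2_{\rm loc}(P)$.

*Step 3: the gap for $v_j$.* We use the geometry of §4 for $v_j$. Put $r=\rho_j/v_j$, $\eta_0=d\log r$ and $\psi'=d\log(1+\chi^{(j)})$. By (4.1) and concavity of $\rho_j$, we have $-\nabla\eta_0\ge g+\eta_0\otimes\eta_0$. Since $\vartheta'\le0$, (6.2) gives

$$\psi=\vartheta(jr)\eta_0+\psi',\qquad\mathcal R\ge\vartheta(jr)(g+\eta_0\otimes\eta_0)-\nabla\psi' .$$

Choose $0<\delta_j\to0$ with $|\psi'|+|\nabla\psi'|\le\delta_j$. Off $P_*$, set $\bar\alpha=\vartheta(jr)$ and $\eta=\eta_0$. On $P_*$, where $\vartheta(jr)=\alpha$, set $\bar\alpha=\alpha+\delta_j$ and $\eta=\psi/\bar\alpha$. There, Cauchy–Schwarz gives

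$$\bar\alpha\,\eta\otimes\eta\le\alpha\,\eta_0\otimes\eta_0+\psi'\otimes\psi'/\delta_j.$$

Hence (4.15) holds with $\delta=3\delta_j$.

Outside a boundary layer of $P_j$ whose width tends to zero, $\bar\alpha-\alpha\le\delta_j$. Lemma 3.1 holds uniformly in $j$, because $\rho_j$ is concave and $0\le r\omega_j'/\omega_j\le\beta$. Apply it to $z$ and to $|dz|$, for a normalized eigenfunction $z$ with $0<\kappa\le\kappa_*$. It shows that $\mathcal E\to0$, uniformly over such eigenfunctions.

Fix $0<\kappa'<\kappa_*$. By (4.16) and (1.2), for large $j$ there is no eigenvalue in $(B,B+\kappa']$. So every Lipschitz $z$ satisfies

$$\mathcal D_j(z)\ge(B+\kappa')\operatorname{dist}^2_{L^2(\sigma_j)}\big(z,\operatorname{span}\{1,y_i/v_j\}\big). \tag{6.3}$$

*Step 4: passage to the limit.* The densities of $\sigma_j$ converge boundedly to that of $\sigma$, so the right side of (6.3) converges. The integrand of $\mathcal D_j(z)$ converges uniformly on $(1-\delta)P$, for each $\delta>0$.

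Since $s_{v_j}$ decreases along rays, the remaining part of $\mathcal D_j(z)$ is at most

$$C\Big(\max_{\partial((1-\delta)P)}s_{v_j}\Big)^{\beta}\int_{\Omega_j}\operatorname{tr}D^2u_j\,dx .$$

The integral is uniformly bounded, because the sets $\Omega_j$ are uniformly bounded and $Du_j\in\overline P$. The maximum tends to zero as first $j\to\infty$ and then $\delta\to0$. Hence $\mathcal D_j(z)\to\mathcal D(z)$.

Let $\kappa'\uparrow\kappa_*$, and extend the limit of (6.3) to $\mathcal H$ by density. ∎

## 7. Proofs of Theorem A and Corollary B

**Every fixed point of $T$ is a strict local maximum of $J$ on $\mathcal N$.** Suppose not. After scaling, there are a solution $v$ and functions $v_j=v(1+z_j)\in\mathcal C\setminus\{v\}$, converging uniformly to $v$, with

$$I(v_j)=I(v),\qquad J(v_j)\ge J(v),\qquad\int y\,v_j^{-m}h\,dy=0 .$$

Lemma 3.2 gives a limit $z\in\mathcal H$ of $z_j/\|z_j\|$, with $\|z\|=1$ and $\mathcal D(z)\le B+m$.

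The third condition gives $z\perp y_i/v$. The second gives $\int z\,d\sigma\le0$. The first, together with (3.1) and $R_{v_j}\le1+z_j$, gives $\int z\,d\sigma\ge0$. Proposition 6.1 then yields $\mathcal D(z)\ge B+\kappa_*>B+m$, a contradiction.

**Uniqueness.** Suppose $T$ has two fixed points $v_0\ne v_1$. Let $c^*$ be the supremum of $\min_\Gamma J$ over compact connected sets $\Gamma\subset\mathcal N$ containing both. Since $\mathcal N$ is path connected, $c^*>0$.

For $0<c<c^*$, the component of $\{J\ge c\}$ containing $v_0$ also contains $v_1$, and it is compact by Lemma 2.3. These components are nested. Their intersection $\Gamma$ is therefore compact and connected, contains $v_0$ and $v_1$, and satisfies $\min_\Gamma J\ge c^*$.

The set $T\Gamma$ is also compact and connected and contains both points. So some $v\in\Gamma$ satisfies $J(Tv)\le c^*\le J(v)$. By Lemma 2.4, $Tv=v$ and $J(v)=c^*$.

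Thus $v$ minimizes $J$ on $\Gamma$ and is a strict local maximum of $J$. It is therefore isolated in $\Gamma$, which is impossible in a connected set with at least two points. This proves part 1.

Part 2 is Proposition 6.1. Part 3 follows because the product is unchanged by the retraction $\mathcal C\to\mathcal N$, and every maximizer of $J$ on $\mathcal N$ is a fixed point of $T$. The solvability criterion was proved in §2. ∎

**Proof of Corollary B.** Write $\varphi(ty,t)=r^{1+M/N}$, where $r=tv(y)$ and $v\in C(\overline P)$ is positive and convex. Then

$$D\varphi=(1+M/N)\,r^{M/N}(Dv,s).$$

The transport condition forces $s>0$ almost everywhere, so $v\in\mathcal C$.

The source measure is $r^{M-1}dr\,v^{-M}h\,dy$. Write points of the half-space as $R\,(x,-u(x))$ with $x\in\Omega$. The target measure is then $R^{N-1}dR\;v(Du)(-u)^\beta dx$.

So the transport condition is equivalent to $v^{-M}h\,dy=c_0\,v\,d\mu_v$, where $c_0>0$ depends only on $M$ and $N$. By Lemma 2.2, this says that a fixed multiple of $v$ solves (1.1). Theorem A applies. ∎

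## 8. Proof of Theorem C

Take a smooth $\chi_0$ with $0\le\chi_0\le1$, equal to $1$ on the unit ball and supported in the ball of radius $2$. For small $\delta>0$ and $\lambda\ge0$, put

$$h_\lambda=\big(1+\lambda\chi_0(y/\delta)\big)\rho^\alpha,\qquad L_\delta=\delta^{n/N}.$$

Let $J_\lambda$ and $\mathcal N_\lambda$ be the objects of §2 for $h_\lambda$. The constants below do not depend on $\lambda$ or $\delta$.

The function $w=L_\delta(1+|y|/\delta)$ lies in $\mathcal C$ and has $I(w)\asymp1$. For $x$ in its set $\Omega$ and $|y|\le\delta$, we have $w-x\cdot y\le CL_\delta$. Retracting $w$ and the constant function $1$ to $\mathcal N_\lambda$ gives

$$\max_{\mathcal N_\lambda}J_\lambda\ge c\,(1+\lambda L_\delta^\epsilon).$$

For $v\in\mathcal N_\lambda$ with $L=v(0)$, we have $L\le C$. By (2.3) and (2.4),

$$J_\lambda(v)\le C\big(L^\epsilon+\lambda\delta^nL^{-M}\big)=C\big(L^\epsilon+\lambda L_\delta^\epsilon(L_\delta/L)^M\big).$$

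Fix $\delta$ small. Comparing the two bounds shows that:

* for no $\lambda$ does a maximizer have $L=L_\delta^{1/2}$;
* for $\lambda=0$, every maximizer has $L>L_\delta^{1/2}$;
* for large $\lambda$, every maximizer has $L<L_\delta^{1/2}$.

Consider the set of $\lambda$ admitting a maximizer with $L\ge L_\delta^{1/2}$, and the set admitting one with $L\le L_\delta^{1/2}$. Both are closed, because Lemma 2.3 holds locally uniformly in $\lambda$ and the maximal value is continuous in $\lambda$. They are nonempty and cover $[0,\infty)$, so they intersect. For $\lambda$ in the intersection there are two distinct maximizers, and hence two solutions by Lemma 2.4. ∎
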